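\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{teo}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{pro}{Proposition}
\newtheorem{rem}{Remark}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\begin{center}
{\Large\bf Superlinear acceleration and generic laws of energy growth for the Chaplygin sleigh}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quote}
\small
\textbf{Abstract.}
This paper treats the Chaplygin sleigh with a general periodic motion of internal masses. The main case is that in which the center of mass passes from one side of the wheel axle to the other. An explicit sum over the crossing times is shown to decide the dynamics at high energy. For one sign of the sum all solutions are ultimately bounded. For the other, every solution of large initial energy accelerates, with velocity asymptotic to $Ct^2/\log t$. Degenerate crossings give growth faster than any prescribed power of $t$. It follows that, for an open dense set of periodic mass distributions, the energy is either ultimately bounded or grows like $t$ or like $t^4/\log^2t$. In addition, acceleration from all initial conditions is proved for a mass that oscillates transversely on the side of the axle opposite to the center of mass.
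\end{quote}

\section*{Introduction}

{\bf 1.} The Chaplygin sleigh \cite{Chaplygin} is a rigid platform on a horizontal plane, carrying a knife edge that cannot slip sideways. We call the line through the point of contact perpendicular to the knife edge the \emph{axle}. If the center of mass is off the axle, the free sleigh tends to a straight-line motion with the center of mass in front \cite{Car}. When masses move periodically on the platform, energy is no longer conserved. One then asks whether it can grow without bound, as in Fermi acceleration, and how fast.

{\bf 2.} Bizyaev, Borisov and Mamaev \cite{BBM} derived the general equations. They found linear growth of the velocity when the center of mass stays on the axle. For a transversely oscillating mass, the law $t^{1/3}$ was obtained by averaging and numerically in \cite{BBK}. Bizyaev, Borisov, Kozlov and Mamaev \cite{BBKM} proved this law for a sleigh with a rotor.

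The most general earlier result known to us is that of Bizyaev, Bolotin and Mamaev \cite{BBolM}. They reduce the sleigh and the Suslov system to periodic equations of the form
$$
v'=f_2(\tau)u^2+f_1(\tau)u+f_0(\tau),\qquad u'=-uv+g(\tau).
$$
Using normal forms and averaging, they find regions of initial data for which $v$ grows like $\tau$, $\tau^{1/2}$ or $\tau^{1/3}$. The law $t^{1/3}$ has also been proved, near straight-line motions, for articulated vehicles with a rotor \cite{BM23,AB}. Faster growth occurs in other models, whose reduced equations are linear: the Roller Racer with a prescribed steering angle \cite{RR} and the balanced sleigh with friction \cite{BBKf}. For the frictionless sleigh we know of no earlier example in which the velocity grows faster than linearly.

{\bf 3.} The normalization of the term $-uv$ above requires the center of mass to stay off the axle. Here we treat the complementary situation, in which it crosses the axle. This happens for an open set of mass distributions.

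Let $m$ be the total mass, $T$ the period, $c_1(t)$ the signed distance of the center of mass from the axle, and $J(t)$ the central moment of inertia. Suppose that the zeros $t_i\in[0,T)$ of $c_1$ are simple and that the internal torque does not vanish at them. Put
$$
S=\sum_i\frac{\dot J(t_i)}{\sqrt{J(t_i)\,|\dot c_1(t_i)|}}.
$$
Our main result, Theorem~\ref{t1}, shows that all solutions are ultimately bounded if $S>0$. If $S<0$, the kinetic energy $E$ of \emph{every} solution with large $E(0)$ satisfies
$$
\sqrt{\frac{2E}{m}}\sim\frac{S^2}{24\,mT^2}\,\frac{t^2}{\log t}.
$$
Zeros of odd order $\nu$ give the rate $t^{\nu+1}/\log^\nu t$.

{\bf 4.} The mechanism is as follows. After a crossing, the straight-line motion is unstable. Following a short delay, the sleigh spins rapidly and reverses its longitudinal momentum. During the spin all of its energy passes through the rotational degree of freedom, so a decreasing moment of inertia does a large amount of work.

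The delay is an instance of slow passage through an imperfect bifurcation, a well-known phenomenon \cite{EM,Nei}. The estimates that we need are proved directly. What is specific to the sleigh is the energy gained in each passage and its accumulation over infinitely many passages.

{\bf 5.} Section~\ref{s3} treats the case without crossings. The rates $t^{1/2}$ and $t^{1/3}$ that appear there are known \cite{BBolM}. What we add is the description of all large initial data, including a criterion for ultimate boundedness. Section~\ref{s4} concerns transverse oscillations, for which the proof of acceleration and the behavior of the reaction force were posed as open questions in \cite{BBKM}. Section~\ref{s5} gives the generic classification and shows that a single rotating eccentric realizes all of its cases.

\section{Equations of motion}

Attach a frame to the platform, with the origin at the point of contact and the first axis along the knife edge. The mass distribution enters through the center of mass $(c_1,c_2)$, the central moment of inertia $J>0$ and the gyrostatic momentum $k$. \emph{Throughout, these are $C^\infty$ functions of time with period $T$.} Put
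$$
I=J+mc_1^2,\qquad \ell=\dot k+mc_2\ddot c_1 .
$$
At a zero of $c_1$, the quantity $\ell$ is the derivative of the relative angular momentum about the center of mass. This is the internal torque mentioned above.

Let $v_1$ be the velocity of the point of contact, $\omega=\dot\varphi$ the angular velocity, and $p=m(v_1-c_2\omega+\dot c_1)$ the longitudinal momentum. The reduced system is \cite[Sec.~1]{BBKM}
\begin{equation}\label{red}
\dot p=m\omega(c_1\omega+\dot c_2),\qquad
I\dot\omega=-c_1p\omega-(\dot I-mc_1\dot c_1)\omega-\ell .
\end{equation}
The reaction of the constraint is
\begin{equation}\label{N}
N=p\omega+m\frac{d}{dt}(c_1\omega+\dot c_2)=\frac JI\,p\omega+O(1+|\omega|).
\end{equation}
In the variables $x=p/\sqrt m$, $y=\sqrt I\,\omega$, the system \eqref{red} becomes
\begin{equation}\label{sys}
\dot x=ay^2+by,\qquad \dot y=-axy+gy+f,
\end{equation}
$$
a=\frac{\sqrt m\,c_1}{I},\qquad b=\sqrt{\frac mI}\,\dot c_2,\qquad
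g=-\frac{\dot J}{2I},\qquad f=-\frac{\ell}{\sqrt I}.
$$
Let $r=\sqrt{x^2+y^2}$. The kinetic energy is $E=\frac12r^2+O(1+r)$. We call the system \emph{dissipative} if there is a number $R_*$ such that $\limsup_{t\to+\infty}r(t)\le R_*$ for all solutions. ``Bounded'' and ``unbounded'' refer to $t\ge0$.

\medskip
{\bf Basic estimates.} Fix $K>\max(|b|+|g|+|f|)$. From \eqref{sys},
\begin{equation}\label{rdot}
r\dot r=y(bx+gy+f),\qquad\text{so}\qquad |\dot r|\le K|y|\quad\text{for } r\ge1 .
\end{equation}
Also $|\dot r|\le K(1+r)$ everywhere. Hence solutions exist for all $t\in\mathbb R$, and
\begin{equation}\label{gron}
1+r(t)\le e^{K|t-s|}\big(1+r(s)\big).
\end{equation}
On the boundary of the \emph{strip} $|y|\le1$ we have
\begin{equation}\label{strip}
\Big|\frac{d|y|}{dt}+ax\Big|<K .
\end{equation}
Thus a solution cannot leave the strip while $ax\ge K$.

Outside the strip we use the variable $\sigma$ defined by $x=r\tanh\sigma$, $|y|=r\sech\sigma$. Differentiating $\sinh\sigma=x/|y|$ gives $\dot\sigma=ar+(by-gx-fx/y)/r$. Therefore
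\begin{equation}\label{sig}
|\dot\sigma-ar|\le K,\qquad |\sigma|\le\log 2r\qquad\text{for } |y|\ge1 .
\end{equation}

\medskip
{\bf Symmetries.} The form of \eqref{sys} is preserved by the substitutions
\begin{equation}\label{sym}
(x,a,b)\to(-x,-a,-b)\qquad\text{and}\qquad (y,b,f)\to(-y,-b,-f),
\end{equation}
which do not change $r$, $ax$ or $g$. It is also preserved by the time reversal
\begin{equation}\label{rev}
(x,y,a,b,g,f)(t)\to(-x,-y,a,-b,-g,f)(-t),
\end{equation}
which changes the signs of $ax$ and $g$.

Below, $c$ and $C$ denote positive constants. All estimates $O(\cdot)$ and $o(\cdot)$ are uniform over the solutions under consideration.

\section{Proof of the existence of superlinear acceleration}

Suppose that $c_1$ changes sign and has only zeros of finite order. Let $\nu$ be the largest odd order of a zero, and let $t_i$ run over the zeros of order $\nu$ in $[0,T)$. Define
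$$
\kappa_i=\frac{|a^{(\nu)}(t_i)|}{\nu!},\qquad
\Gamma=\sum_i g(t_i)\,\kappa_i^{-1/(\nu+1)} .
$$

\begin{teo}\label{t1}
Assume in addition that $\ell\ne0$ at every zero of $c_1$ of odd order.
\begin{itemize}
\item[1)] If $\Gamma>0$, there is a number $R_0$ such that every solution with $r(0)\ge R_0$, and hence every unbounded solution, satisfies
\begin{equation}\label{main}
r(t)\sim\frac{(2\Gamma/T)^{\nu+1}}{(\nu+2)^\nu(\nu+1)^{2\nu+1}}\;\frac{t^{\nu+1}}{\log^\nu t},\qquad t\to+\infty .
\end{equation}
Moreover, $|p|\sim\sqrt m\,r$ along the times $s+jT$, $j\to\infty$, for each $s$ with $c_1(s)\ne0$.
\item[2)] If $\Gamma<0$, the system is dissipative.
\end{itemize}
\end{teo}

For simple zeros, $\Gamma=-S/(2m^{1/4})$ and the constant in \eqref{main} is $\Gamma^2/(6T^2)$. This gives the formula in the Introduction. The proof rests on two lemmas, the first of which describes the motion between crossings.

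\begin{lem}\label{l1}
Let $a\ge a_0>0$ on $[s,s']$. Consider solutions with $x(s)\ge0$ and $r(s)=R\to\infty$. Then $r=R+O(1)$ on $[s,s']$. From some time $s+O(R^{-1}\log R)$ up to $s'$ we have $|y|\le1$ and $x=R+O(1)$. Finally, $y(s')=O(1/R)$. The estimates depend only on $K$, $a_0$ and $s'-s$.
\end{lem}

\begin{proof}
By \eqref{gron}, $cR\le r\le CR$ on $[s,s']$. Suppose that $|y(s)|>1$. Until the solution reaches the strip, \eqref{sig} gives $\dot\sigma\ge cR$ and $0\le\sigma\le\log 2r$. So it reaches the strip within time $O(R^{-1}\log R)$, and with $x>0$. By \eqref{rdot}, during this time $r$ changes by at most
$$
K\int r\sech\sigma\,dt\le C\int_0^\infty\sech\sigma\,d\sigma=O(1).
$$
In the strip $|x|\ge r-1$, so $x$ stays positive and $ax\ge cR$. By \eqref{strip} the solution remains in the strip, where $|\dot r|\le K$. There $d|y|/dt\le-cR|y|+K$, which gives the last assertion.
\end{proof}

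\begin{lem}\label{l2}
Let $t_*\in(s,s')$ be the only zero of $a$ in $[s,s']$. Let $\nu$ be its order and $\kappa=|a^{(\nu)}(t_*)|/\nu!$. If $\nu$ is odd, assume that $f(t_*)\ne0$. Consider solutions with $a(s)x(s)\ge0$ and $r(s)=R\to\infty$. Then
$$
a(s')x(s')>0,\qquad |y(s')|\le1,\qquad r=R(1+o(1))\ \text{ on }[s,s'].
$$
If $\nu$ is even, then $r(s')-R=O(1)$. If $\nu$ is odd, then
\begin{equation}\label{kick}
r(s')-R=\big(2g(t_*)\kappa^{-1/(\nu+1)}+o(1)\big)
\left(\frac{R}{(\nu+2)\log R}\right)^{\nu/(\nu+1)} .
\end{equation}
\end{lem}

\begin{proof}
It suffices to consider an arbitrary sequence of such solutions with $R\to\infty$. Shift time so that $t_*=0$. By \eqref{sym} we may assume that $a>0$ on $[s,0)$ and $f(0)\ge0$. Put
$$
A(t)=-\int_0^ta(u)\,du,\qquad \varepsilon=R^{-1/(\nu+1)},\qquad
\delta=\Big(\frac{\log R}{\kappa R}\Big)^{1/(\nu+1)} .
$$

\emph{Step 1: approach to the zero.}
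At the time $\bar s=s/2$, Lemma~\ref{l1} gives $x=R+O(1)$ and $y=O(1/R)$. Let $\tau_1$ be the first later time at which $|y|=1$, and set $\tau_1=s'$ if there is none in $[\bar s,s']$. On $[\bar s,\tau_1]$ we have $\dot x=O(1)$, so $x=R+O(1)$.

Let $H$ be a primitive of $g-ax$. For $\bar s\le u\le t\le\tau_1$,
$$
H(t)-H(u)=R\big(A(t)-A(u)\big)+O(t-u),
$$
and variation of constants gives
\begin{equation}\label{voc}
y(t)=y(\bar s)e^{H(t)-H(\bar s)}+\int_{\bar s}^te^{H(t)-H(u)}f(u)\,du .
\end{equation}
If $a\ge0$ on $[\bar s,t]$, then $a(v)\ge c|v|^\nu$ there. Hence $A(u)-A(t)\ge c(t-u)^{\nu+1}$, and \eqref{voc} yields $y(t)=O(\varepsilon)$.

For even $\nu$ this estimate holds up to $\tau_1$. Thus $\tau_1=s'$, and the lemma follows. From now on $\nu$ is odd, and the same estimate shows that $\tau_1>0$.

\emph{Step 2: the delay.}
Now $f(0)>0$, $a(t)=-\kappa t^\nu(1+O(t))$, and $A(t)\ge ct^{\nu+1}$ on $[s,s']$. Normalize $H(0)=0$, so that $H(t)=RA(t)+O(|t|)$. Divide \eqref{voc} by $e^{H(t)}$. The first term becomes exponentially small. In the integral substitute $u=\varepsilon v$. The integrand is bounded by $C\exp(-cv^{\nu+1})$, so dominated convergence gives
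$$
y(t)e^{-H(t)}=\varepsilon\left(f(0)\int_{-\infty}^{t/\varepsilon}
\exp\Big(-\frac{\kappa v^{\nu+1}}{\nu+1}\Big)dv+o(1)\right)
$$
uniformly for $0\le t\le\tau_1$. The integral lies between two positive constants. Therefore
$$
y(t)=\varepsilon\exp\big(RA(t)+O(1)\big),\qquad 0\le t\le\tau_1 .
$$
Since $A(s')>0$, it follows that $\tau_1<s'$ and $y(\tau_1)=1$. Then $RA(\tau_1)=\log(1/\varepsilon)+O(1)$, that is,
$$
\tau_1=\delta(1+o(1)).
$$

\emph{Step 3: the spin.}
On $[\tau_1,3\delta]$ we have $r=R(1+o(1))$ by \eqref{gron}. On the same interval $-a\ge c\delta^\nu$, and $R\delta^\nu\to\infty$. By \eqref{strip}, the solution leaves the strip at $\tau_1$.

Let $\tau_2\le3\delta$ be the largest time such that $y>1$ on $(\tau_1,\tau_2)$. On this interval \eqref{sig} gives
\begin{equation}\label{sd}
\dot\sigma=-\kappa Rt^\nu(1+o(1)).
\end{equation}
Integrate, using $\sigma(\tau_1)=\log R+O(1)$ and $\kappa R\delta^{\nu+1}=\log R$. We obtain, uniformly in $t$,
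\begin{equation}\label{st}
\frac{\sigma(t)}{\log R}=\frac{\nu+2-(t/\delta)^{\nu+1}}{\nu+1}+o(1).
\end{equation}
Since $3^{\nu+1}>2\nu+3$, the value $t=3\delta$ would contradict the bound $|\sigma|\le\log2r$. Hence $\tau_2<3\delta$ and $y(\tau_2)=1$. At this time $\dot y\le0$ and $|ax|\to\infty$, so \eqref{strip} forces $x(\tau_2)<0$. Thus $\sigma(\tau_2)=-\log R+O(1)$.

By \eqref{rdot}, $\dot r=r(b\tanh\sigma+g\sech\sigma+f/r)\sech\sigma$. Taking $\sigma$ as the independent variable by means of \eqref{sd}, we find
\begin{multline*}
\kappa\delta^\nu\big(r(\tau_2)-r(\tau_1)\big)\\
=\int_{\sigma(\tau_2)}^{\sigma(\tau_1)}(1+o(1))\Big(\frac\delta t\Big)^\nu
\Big(b\tanh\sigma+g\sech\sigma+\frac fr\Big)\sech\sigma\,d\sigma .
\end{multline*}
The integrand is bounded by $C\sech\sigma$. For each fixed $\sigma$ we have $t\to0$ and, by \eqref{st}, $(t/\delta)^{\nu+1}\to\nu+2$. By dominated convergence the integral tends to
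$$
(\nu+2)^{-\frac{\nu}{\nu+1}}\int_{-\infty}^{\infty}
\big(b(0)\tanh\sigma+g(0)\sech\sigma\big)\sech\sigma\,d\sigma
=2g(0)(\nu+2)^{-\frac{\nu}{\nu+1}} .
$$
Since $\kappa\delta^\nu=\kappa^{1/(\nu+1)}(\log R/R)^{\nu/(\nu+1)}$, the increment $r(\tau_2)-r(\tau_1)$ equals the right-hand side of \eqref{kick}.

\emph{Step 4: departure.}
On $[\tau_2,s']$ we have $-a\ge c\delta^\nu$ and $r\ge cR$. As long as the solution stays in the strip, $x$ is negative and $ax\ge cR\delta^\nu>K$. So it stays there until $s'$. The total change of $r$ outside $[\tau_1,\tau_2]$ is $O(1)$, which is absorbed by the error term of \eqref{kick}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t1}]
Choose a partition $\dots<s_0<s_1<\dots$ of the time axis, invariant under the shift by $T$, such that $a(s_i)\neq0$ and each interval contains exactly one zero of $a$. For a given solution, call $[s_i,s_{i+1}]$ \emph{exceptional} if $ax<0$ at its left end and $ax>0$ at its right end.

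Consider a nonexceptional interval on which $r$ is large. If $ax\ge0$ at the left end, Lemma~\ref{l2} applies. Otherwise $ax\le0$ at the right end, and Lemma~\ref{l2} applies to the reversed solution \eqref{rev}. The reversal changes the sign of $g$ and also the sign of the increment of $r$. Hence the same formulas for $r(s_{i+1})-r(s_i)$ hold in both cases.

Let $r_j=r(s_0+jT)$. Call $j$ \emph{good} if the period $[s_0+jT,s_0+(j+1)T]$ contains no exceptional interval. Zeros of even order, and zeros of odd order less than $\nu$, give increments of smaller order. So for good $j$, as $r_j\to\infty$,
$$
r_{j+1}-r_j=(\Lambda+o(1))\Big(\frac{r_j}{\log r_j}\Big)^{\nu/(\nu+1)},\qquad
\Lambda=2\Gamma(\nu+2)^{-\nu/(\nu+1)},
$$
and $r=r_j(1+o(1))$ throughout the period. The function
$$
W(r)=(\nu+1)(r\log^\nu r)^{1/(\nu+1)}
$$
satisfies $W'(r)\sim(\log r/r)^{\nu/(\nu+1)}$. Therefore $W(r_{j+1})-W(r_j)=\Lambda+o(1)$ for good $j$.

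After an exceptional interval, Lemma~\ref{l2} gives $ax>0$ at all subsequent points $s_i$ for as long as $r$ remains large. Thus a run of consecutive large values $r_j$ contains at most one bad index. We can now apply Lemma~\ref{lA} of Appendix~A with $B=1$ and $L=e^{KT}$.

If $\Gamma<0$, that lemma and \eqref{gron} give dissipativity. If $\Gamma>0$ and $r(0)$ is large, all but finitely many $j$ are good and $W(r(t))\sim\Lambda t/T$. In particular $\log r\sim(\nu+1)\log t$, and solving for $r$ gives \eqref{main}.

Finally, any $s$ with $c_1(s)\ne0$ can be taken as $s_0$. For all large $i$, either Lemma~\ref{l2} always applies directly or it always applies after reversal. In both cases $|y(s_i)|\le1$ for large $i$, so $|x(s_i)|\sim r(s_i)$.
\end{proof}

\begin{rem}\rm
Every odd $\nu$ occurs, with arbitrarily small oscillations. Take
$$
c_1=\epsilon\sin^\nu t,\qquad c_2=0,\qquad J=J_0-\epsilon\sin2t,\qquad k=\epsilon\sin t,
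$$
with small $\epsilon>0$. At both zeros of $c_1$ we have $\ell\ne0$ and $\dot J<0$, so $\Gamma>0$. Such a law can be produced by a slider moving along the knife edge, a symmetric pair of radially moving masses and a balanced rotor. Hence no power of $t$ bounds the growth of the velocity for all analytic periodic laws.
\end{rem}

\section{Motion without crossings}\label{s3}

Suppose that $c_1$ has no zeros. By \eqref{sym} we may take $c_1>0$. Let $\langle\cdot\rangle$ denote the average over a period. Define periodic functions $y_j,h_j,u_j$ and numbers $\gamma_j$, $j\ge1$, recursively:
\begin{equation}\label{rec}
\begin{gathered}
y_1=\frac fa,\qquad h_j=by_j+a\sum_{i+l=j}y_iy_l,\qquad
ay_{j+1}=gy_j-\dot y_j+\sum_{i+l=j-1}i\,y_ih_l,\\
\dot u_j+h_j-\sum_{i+l=j-1}i\,u_ih_l=\gamma_j,\qquad\langle u_j\rangle=0 .
\end{gathered}
\end{equation}
In all sums $i,l\ge1$, and $\gamma_j$ is determined by the periodicity of $u_j$. This is a normal form and averaging procedure of the kind used in \cite{BBolM}. The first two numbers are
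$$
\gamma_1=\Big\langle\frac{bf}a\Big\rangle=-\Big\langle\frac{\dot c_2\ell}{c_1}\Big\rangle,\qquad
\gamma_2=\langle ay_1^2+by_2\rangle .
$$

\begin{teo}\label{t2}
Let $c_1>0$, and let $\gamma_n$ be the first nonzero number among $\gamma_1,\gamma_2,\dots$
\begin{itemize}
\item[1)] If $\gamma_n>0$, then every unbounded solution satisfies
$$
x^{n+1}\sim(n+1)\gamma_nt,\qquad xy-f/a\to0,
$$
and its reaction $N$ is bounded. For odd $n$, all solutions with sufficiently large $r(0)$ are unbounded. For even $n$, the same holds under the additional condition $x(0)\ge0$.
\item[2)] If $\gamma_n<0$ and $n$ is odd, the system is dissipative. If $\gamma_n<0$ and $n$ is even, no solution has $x\to+\infty$.
\end{itemize}
\end{teo}

\begin{proof}
Put
$$
z=y-\sum_{j=1}^{n+1}y_jx^{-j},\qquad \xi=x+\sum_{j=1}^nu_jx^{-j}.
$$
Differentiate along \eqref{sys} and use \eqref{rec} to cancel the powers of $1/x$. In the strip, for large $|x|$, we obtain
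\begin{equation}\label{nf}
\dot z=(-ax+O(1))z+O(|x|^{-n-1}),\qquad
\dot\xi=\gamma_nx^{-n}+O(|z|+|x|^{-n-1}).
\end{equation}

Suppose that $r(t)$ is large and $x(t-T)\ge0$. By Lemma~\ref{l1}, on $[t-T/2,t]$ the solution lies in the strip and $x=r(t)+O(1)$. The first equation of \eqref{nf} then gives
\begin{equation}\label{z}
z(t)=O(r^{-n-2}).
\end{equation}
If instead $x(t+T)\le0$, apply Lemma~\ref{l1} to the reversed solution. On $[t,t+T/2]$ the solution then lies in the strip with $x=-r(t)+O(1)$. Integrating \eqref{nf} backward gives \eqref{z} again.

At $x=0$ we have $\dot x\ge ar^2-Kr$. So, while $r$ is large, $x$ can vanish only once, passing from negative to positive values. Let $x_j=x(jT)$ and $r_j=r(jT)$, and call $j$ \emph{good} if $x_{j-1}\ge0$ or $x_{j+2}\le0$. A run of consecutive large values $r_j$ contains at most three bad indices.

If $j$ is good and $r_j$ is large, then \eqref{z} holds on all of $[jT,(j+1)T]$, and $x=x_j+O(1)$ there. By \eqref{nf}, the increment of $\xi$ over this period is $\gamma_nTx_j^{-n}+O(r_j^{-n-1})$. The functions $u_i$ are periodic and $\partial\xi/\partial x=1+O(x^{-2})$, so the same formula gives the increment of $x$. By \eqref{z}, the increment of $y$ is $O(r_j^{-n-2})$. Consequently,
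\begin{equation}\label{inc}
r_{j+1}^{n+1}-r_j^{n+1}=(n+1)(\sgn x_j)^{n+1}\gamma_nT+O(1/r_j).
\end{equation}

For odd $n$, apply Lemma~\ref{lA} with $W=r^{n+1}$ and $B=3$. It gives dissipativity if $\gamma_n<0$. If $\gamma_n>0$ and $r(0)$ is large, it gives $r^{n+1}\sim(n+1)\gamma_nt$.

Let $n$ be even and $\gamma_n>0$. If $x_0\ge0$ and $r_0\ge R_0$ with $R_0$ large, then by induction every $j\ge1$ is good, $x_j>0$ and $r_{j+1}>r_j$. So \eqref{inc} gives the same asymptotics.

Every unbounded solution reaches such a state at some time $jT$. Indeed, otherwise a sufficiently large $r_j$ would imply $r_{j+2}\ge R_0$ and hence $x_{j+2}<0$. Then $j$ would be good with $x_j<0$, and \eqref{inc} would give $r_{j+1}<r_j$. By \eqref{gron} the solution would be bounded.

If $n$ is even and $\gamma_n<0$, then \eqref{inc} excludes $x\to+\infty$.

In the accelerating cases \eqref{z} holds for all large $t$. Hence $|x|\sim r$ and $xy=f/a+O(1/r)$, and $N$ is bounded by \eqref{N}.
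\end{proof}

The importance of a bounded reaction is stressed in \cite{BBKM}, since a real knife edge slips under a large side load. The next statement shows that the case $n=1$ is the fastest one with this property.

\begin{pro}\label{p1}
For any periodic mass distribution, a solution with bounded $N$ satisfies $p=O(t^{1/2})$.
\end{pro}

\begin{proof}
By \eqref{N}, $|xy|\le C(1+|y|)$. Whenever $|x|\ge2C$, this gives $|xy|\le2C$ and $|y|\le1$. At such times $|x\dot x|=|xy|\,|ay+b|$ is bounded. Hence $x^2=O(t)$.
\end{proof}

In particular, the reaction is unbounded in the regime \eqref{main}. That law describes the ideal constraint, and a real sleigh can follow it only until slipping begins.

\section{Transverse oscillations}\label{s4}

Let one point mass have the position $(\rho_1,\rho_2(t))$, where $\rho_1$ is constant and $\rho_2$ is any nonconstant smooth periodic function. Then $c_1$ is constant, and we take $c_1>0$. Moreover, $k=m\rho_1\dot c_2$, $\ell=\dot k$, and $I$ is a function of $\rho_2$ alone. In particular, $\langle k/I\rangle=0$.

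From \eqref{rec} we find
$$
h_1=-\frac{\dot c_2\ell}{c_1},\qquad
h_2=\frac{\ell^2}{\sqrt m\,c_1}+\frac{\dot c_2}{\sqrt m\,c_1^2}\,\frac{d(I\ell)}{dt}.
$$
Averaging and integrating by parts gives
\begin{equation}\label{g2}
\gamma_1=0,\qquad
\gamma_2=\frac{\sqrt m\,\rho_1}{c_1^2}\big\langle(m\rho_1c_1-I)\,\ddot c_2^{\,2}\big\rangle .
\end{equation}

\begin{teo}\label{t3}
If $\rho_1<0<c_1$, then every solution satisfies $p\sim\sqrt m\,(3\gamma_2t)^{1/3}$, and its reaction $N$ is bounded.
\end{teo}

\begin{proof}
By \eqref{g2}, $\gamma_2>0$. In view of Theorem~\ref{t2}, it suffices to exclude bounded solutions. If one exists, the period map has a nonempty compact invariant set. By Birkhoff's recurrence theorem this set contains a recurrent point, that is, a point that is a limit of its own forward iterates. Consider the solution through this point.

The function $\omega$ cannot vanish on a whole period, since \eqref{red} would then give $\dot k\equiv0$. Put
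$$
M=I\omega+k,\qquad q=\sqrt{-\rho_1c_1},\qquad
\beta=mc_1-\frac I{\rho_1}>0,\qquad \zeta_\pm=qp\pm M .
$$
The product $-\zeta_+\zeta_-$ is the quadratic function introduced in \cite{BBM}. Equations \eqref{red} read $\dot p=\beta\omega^2+M\omega/\rho_1$, $\dot M=-c_1p\omega$. Hence
$$
\dot\zeta_\pm=q\beta\omega^2\mp\frac{c_1}{q}\,\omega\zeta_\pm .
$$
The functions $\zeta_\pm\exp(\pm c_1\varphi/q)$ are therefore nondecreasing, and they increase strictly over each period. After a shift of time by a multiple of $T$, we may assume that neither $\zeta_+$ nor $\zeta_-$ vanishes for $t\ge0$.

If $\zeta_+$ and $\zeta_-$ have the same sign, then
$$
\frac{d}{dt}(\zeta_+\zeta_-)=q\beta\omega^2(\zeta_++\zeta_-).
$$
So the product is monotone, and strictly so over each period. This contradicts recurrence.

If they have opposite signs, then $M^2>q^2p^2$, and $M$ has constant sign. The function
$$
\Psi=\frac{q}{2c_1}\log\Big|\frac{\zeta_+}{\zeta_-}\Big|+\int_0^t\frac kI\,dt
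$$
depends continuously on the state and periodically on time. Using $|\rho_1|\beta=I+mq^2$, we obtain
$$
M\dot\Psi=-M\omega+\frac{(I+mq^2)\omega^2M^2}{M^2-q^2p^2}+\frac{Mk}{I}
\ge mq^2\omega^2+\frac{k^2}{I}.
$$
Thus $\Psi$ is monotone, and strictly so over each period. This again contradicts recurrence.
\end{proof}

\begin{rem}\rm
In Section~1 of the arXiv version of \cite{BBKM}, acceleration is also asserted under a second condition, which in our notation is $m\rho_1c_1<\min I$. If $\rho_1c_1>0$, this condition gives $\gamma_2<0$, and Theorem~\ref{t2} excludes $p\to+\infty$. So the inequality should be reversed, in agreement with the small-amplitude criterion of \cite{BBK,BBKf}.
\end{rem}

\begin{rem}\rm
For the sleigh with a rotor, $c_1>0$, $c_2$ and $J$ are constant and $k$ is not. Then $b=0$, $\gamma_1=0$ and $\gamma_2=\langle f^2/a\rangle>0$. Since $x$ increases strictly over each period, there are no recurrent points. Thus, for smooth periodic $k$, the law $t^{1/3}$ of \cite{BBKM} holds for all initial conditions, without the assumption $p(0)>0$.
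\end{rem}

\section{The problem of acceleration for a general mass distribution}\label{s5}

Consider the space of smooth $T$-periodic quadruples $(c_1,c_2,J,k)$ with $J>0$, in the $C^\infty$ topology.

\begin{teo}\label{t4}
On an open dense subset of this space exactly one of the following holds:
\begin{itemize}
\item[1)] the system is dissipative;
\item[2)] $c_1$ has no zeros, $\gamma_1=-\langle\dot c_2\ell/c_1\rangle>0$, and every solution of sufficiently large initial energy has $E\sim\gamma_1t$;
\item[3)] $c_1$ has simple zeros, $S<0$, and every solution of sufficiently large initial energy has
$$
E\sim\frac{S^4}{1152\,mT^4}\,\frac{t^4}{\log^2t}.
$$
\end{itemize}
Each case occurs on a nonempty open set.
\end{teo}

\begin{proof}
Take the quadruples for which either $c_1$ has no zeros and $\gamma_1\ne0$, or $c_1$ has zeros, all of them simple, with $\ell(t_i)\ne0$ and $S\ne0$. This set is open, and Theorems~\ref{t1} and~\ref{t2} give the alternatives on it.

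To prove density, add a small constant to $c_1$ so that zero is a regular value (Sard's theorem). If $c_1$ has zeros, small changes of $\dot k$ and $\dot J$ at these finitely many points make $\ell(t_i)$ and $S$ nonzero.

If $c_1$ has no zeros, first make $c_2$ nonconstant. Then $\dot c_2/c_1$ vanishes somewhere but not everywhere, so it is nonconstant. Hence $\gamma_1$ is an affine function of $k$ with nonzero linear part $\langle k\,\frac d{dt}(\dot c_2/c_1)\rangle$. A small change of $k$ makes it nonzero.

The example below shows that all three cases occur within this set, and the conditions defining them are open.
\end{proof}

{\bf A uniformly rotating eccentric.} Let the platform have mass $(1-\mu)m$, central moment of inertia $J_0$ and center of mass $(d,0)$, with $d>0$. Let a point of mass $\mu m$ move along the circle $(d+l\cos\Omega t,\ e+l\sin\Omega t)$, where $l,\Omega>0$ and $e\ne0$. Then
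$$
\begin{gathered}
c_1=d+\mu l\cos\Omega t,\qquad c_2=\mu(e+l\sin\Omega t),\\
J=J_0+m\mu(1-\mu)(l^2+e^2+2el\sin\Omega t),\\
\ell=m\mu l\Omega^2\big((1-\mu)e\cos\Omega t-c_1\sin\Omega t\big).
\end{gathered}
$$
If $d>\mu l$, there are no crossings, and
$$
\gamma_1=-m\mu^2(1-\mu)l^2\Omega^3e\,\big\langle c_1^{-1}\cos^2\Omega t\big\rangle .
$$
If $d<\mu l$, there are two simple crossings per period. At both of them
$$
\ell=-m(1-\mu)\Omega^2ed\ne0,\qquad \dot J=-2m(1-\mu)\Omega ed .
$$
The behavior at high energy is therefore as follows.
\begin{center}
\begin{tabular}{c|c|c}
 & $e<0$ & $e>0$\\ \hline
$d>\mu l$ & $E\sim\gamma_1t$ & dissipative\\
$0<d<\mu l$ & dissipative & $E\sim Ct^4/\log^2t$
\end{tabular}
\end{center}
Thus the side on which the eccentric must be mounted to produce acceleration changes when the center of mass begins to cross the axle.

\medskip
{\bf Remaining cases.} Theorem~\ref{t1} says nothing when $\Gamma=0$, which happens, for example, if $c_1$ and $J$ are even functions of time. Nor does it cover laws for which $\ell$ vanishes at a crossing, where the delay in Lemma~\ref{l2} can change. We have also not determined whether bounded motions of low energy coexist with the regime \eqref{main}.

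\section*{Appendix A. Sequences with a drift}

\begin{lem}\label{lA}
Let $L>1$ and $\Lambda\ne0$, and let $B\ge0$ be an integer. Let $W(r)$ be increasing for large $r$ and tend to infinity. Consider a family of nonnegative sequences $r_0,r_1,\dots$ with
$$
L^{-1}\le\frac{1+r_{j+1}}{1+r_j}\le L,
$$
in which each index is marked good or bad. Assume that:
\begin{itemize}
\item[(i)] for good $j$, $W(r_{j+1})-W(r_j)\to\Lambda$ as $r_j\to\infty$, uniformly over the family;
\item[(ii)] for some $R_1$, any run of consecutive indices with $r_j\ge R_1$ contains at most $B$ bad ones.
\end{itemize}
If $\Lambda>0$, there is a number $R_0$ such that every sequence with $r_0\ge R_0$ has finitely many bad indices and satisfies $W(r_j)\sim\Lambda j$. If $\Lambda<0$, there is a number $R_*$ such that $\limsup r_j\le R_*$ for every sequence.
\end{lem}

\begin{proof}
Increase $R_1$ so that each good step with $r_j\ge R_1$ changes $W$ by at least $|\Lambda|/2$, with the sign of $\Lambda$. Within a run, $1+r_j$ can then move in the opposite direction only at bad steps, and so by a total factor of at most $L^B$.

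Let $\Lambda>0$ and $1+r_0\ge L^B(1+R_1)$. By induction, $r_j\ge R_1$ for all $j$. All but at most $B$ indices are therefore good, and $r_j\to\infty$. Summing (i) gives $W(r_j)\sim\Lambda j$.

Let $\Lambda<0$. No run can be infinite, since $W$ would decrease without bound along it. A run that starts at an index $j>0$ starts with $1+r_j\le L(1+R_1)$. Hence $1+r_j\le L^{B+1}(1+R_1)$ for all sufficiently large $j$.
\end{proof}

\end{document}
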